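# Smoothed linear convergence of primal–dual splitting for every convex problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primal–dual splitting methods are observed to converge linearly without strong convexity. Existing explanations need structural and non-degeneracy assumptions, and their constants can be arbitrarily bad. We prove that every monotone inclusion, after a Gaussian perturbation of size $\sigma$ of its right-hand side, satisfies an error bound on any prescribed bounded set $K$. With probability $1-\delta$, the constant is at most $200\,w(K)/(\sigma\delta)$, where $w$ is the Gaussian width. This is optimal up to the absolute constant.

Consequently, the unmodified primal–dual method converges linearly from its first iteration, with polynomial smoothed complexity, on arbitrary convex composite problems. These include linear and semidefinite programs with adversarial constraint matrices. We also prove polynomial bounds on the time to identify the active structure of semialgebraic problems, and lower bounds matching the convergence rates.

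## 1. Introduction

We use the setting of Liang, Fadili and Peyré [1], with the linear data $b=(b_1,b_2)$ made explicit:

$$
\min_x\max_v\; R(x)+F(x)+\langle Lx,v\rangle-J^*(v)-G^*(v)-\langle b_1,x\rangle+\langle b_2,v\rangle . \tag{1}
$$

The four functions are proper, closed and convex, $L$ is linear, and $\nabla F,\nabla G^*$ are $1/\beta$-Lipschitz. Write $z=(x,v)\in\mathbb R^n$. The solutions are characterized by $b\in Az$, where

$$
A=A_0+B,\qquad A_0z=(\partial R(x)+L^*v,\ \partial J^*(v)-Lx),\qquad Bz=(\nabla F(x),\nabla G^*(v)).
$$

The Chambolle–Pock–Condat–Vũ method (PDHG) is $z_{k+1}=Tz_k$, where $Tz=(x^+,v^+)$ and

$$
\begin{aligned}
x^+&=\operatorname{prox}_{\tau_1R}\big(x-\tau_1(\nabla F(x)+L^*v-b_1)\big),\\
v^+&=\operatorname{prox}_{\tau_2J^*}\big(v-\tau_2(\nabla G^*(v)-L(2x^+-x)-b_2)\big).
\end{aligned}
$$

Its worst-case rate is sublinear. The question behind [1] is why it nevertheless converges linearly on so many problems.

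### Previous results

**Local theory.** The paper [1] proves finite identification of active manifolds and analyses the local rate, assuming partial smoothness and non-degeneracy. For semidefinite programming, local linear convergence under strict complementarity was proved by Kang, Jiang and Yang [2] for ADMM and by Jiang [3] for PDHG. Ding, Lu and Yang [4] extended this to conic and composite problems satisfying an additional growth condition. In these results the rate and the neighbourhood depend on the instance, with no a priori control.

**Genericity.** Monotone operators are differentiable almost everywhere (Mignot [5]). Together with Rockafellar's analysis of the proximal point method [6], this gives linear convergence for almost every right-hand side. Strict complementarity and, for semialgebraic problems, partial smoothness are also generic [7, 8]. These statements give no bound on the rate.

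**Polynomial bounds.** Anagnostides and Sandholm [9] proved a smoothed bound $\mathrm{poly}(n,1/\sigma)\log(1/\varepsilon)$, in the sense of Spielman and Teng [10], for several first-order methods on matrix games. Xiong [11] proved polynomial bounds for restarted PDHG on linear programs with i.i.d. random constraint matrices. Both analyses rely on polyhedrality and a random matrix. Cortild and Cartis [12] treat general smooth functions, but their perturbation is a random positive definite quadratic, which makes a convex problem strongly convex.

We remove the structural assumptions and control the constants at the same time. The functions and the operator $L$ are arbitrary, and only the linear data are perturbed:

$$
b=b_0+\sigma g,\qquad g\sim N(0,I_n).
$$

This perturbation adds no curvature. For a conic program it changes only the cost and the right-hand side.

## 2. Results

Probabilities are outer probabilities wherever measurability is not evident.

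### A universal error bound

For a bounded set $K\subset\mathbb R^n$, let $w(K)=\mathbb E\sup_{z\in K}\langle g,z\rangle$, with $w(\emptyset)=0$. A ball of radius $r$ has width at most $r\sqrt n$, and the probability simplex has width at most $\sqrt{2\log n}$. For $A:\mathbb R^n\rightrightarrows\mathbb R^n$, put

$$
\kappa_K(b)=\sup\Big\{\frac{|z-z^*|}{|u-b|}:\ z,z^*\in K,\ z\ne z^*,\ u\in Az,\ b\in Az^*\Big\},
$$

with $\sup\emptyset=0$. When this is finite, every solution $z^*\in K$ satisfies

$$
|z-z^*|\le\kappa_K(b)\operatorname{dist}(b,Az)\qquad(z\in K\cap\operatorname{dom}A).
$$

**Theorem 1.** For every monotone operator $A$ on $\mathbb R^n$, every bounded $K$, every $b_0$, and all $\sigma,t>0$,

$$
\mathbb P\big(\kappa_K(b)>t\big)\le\frac{200\,w(K)}{\sigma t}.
$$

Neither maximality nor solvability is assumed. The theorem is an analogue, for monotone inclusions, of the isolation lemma of combinatorial optimization [13]. Applied to an increasing sequence of balls, it shows that almost every $b$ has at most one solution. We use this fact freely.

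### Global linear convergence

Let

$$
V=\begin{pmatrix}I/\tau_1&-L^*\\-L&I/\tau_2\end{pmatrix},\qquad \|z\|_V^2=\langle z,Vz\rangle,
$$

and let $\nu$ and $\Lambda$ be the smallest and largest eigenvalues of $V$. We assume $\nu>0$ and $\chi:=1-1/(2\beta\nu)>0$, which follows from the step-size condition (3.4) of [1]. The *standard steps* are $\tau_1=\tau_2=1/(2\ell)$, where $\ell\ge\max(\|L\|,1/\beta)$. They give $\ell\le\nu\le\Lambda\le3\ell$ and $\chi\ge1/2$.

Besides the *plain* iteration $z_{k+1}=Tz_k$, we consider the *restarted* Halpern scheme (cf. [14]). Put $\operatorname{res}(y)=\|y-Ty\|_V$. An epoch starting at $y_0$ computes

$$
y_{j+1}=\frac{y_0+(j+1)Ty_j}{j+2}
$$

until the first $j\ge1$ with $\operatorname{res}(y_j)\le\frac12\operatorname{res}(y_0)$. The next epoch starts at $y_j$. Each step costs one evaluation of $T$, and $z_k$ denotes the point after $k$ steps in total. Neither method needs to know $\sigma$ or any regularity constant.

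**Theorem 2.** Fix $z_0$, $r>0$ and $\delta\in(0,1)$. Set

$$
W=\min\big\{2r\sqrt{n\Lambda/\nu},\ w(\operatorname{dom}A)\big\},\qquad Q=1+\frac{200\,\Lambda W}{\sigma\delta},
$$

where unbounded sets have infinite width. With probability at least $1-\delta$ the following holds. If (1) has a solution $z^*$ with $|z^*-z_0|\le r$, then it is unique, and for all $k\ge0$,

$$
\begin{aligned}
\text{plain:}\quad&\|z_k-z^*\|_V\le(1+\chi/Q^2)^{-k/2}\,\|z_0-z^*\|_V,\\
\text{restarted:}\quad&\|z_k-z^*\|_V\le4Q\,2^{-k/(4Q)}\,\|z_0-z^*\|_V.
\end{aligned}
$$

With standard steps, relative accuracy $\varepsilon$ therefore takes

$$
O\big(Q^2\log(1/\varepsilon)\big)\ \text{ or }\ O\big(Q\log(Q/\varepsilon)\big)\ \text{ iterations},\qquad Q=O\Big(1+\frac{\ell r\sqrt n}{\sigma\delta}\Big).
$$

Section 4 gives corresponding results for Douglas–Rachford splitting and for games with a perturbed payoff matrix.

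### Identification time

Partition $\operatorname{dom}A$ into finitely many *strata*, for example by support, rank or active constraints. We consider two settings.

**(S) Semialgebraic problems.** There are $s$ polynomials of degree at most $d\ge1$ in variables $(z,u,\xi)\in\mathbb R^N$, where $\xi$ is auxiliary, with the following property. For each stratum $\mathcal M$, the set $\{(z,u):z\in\mathcal M,\ u\in Az\}$ is the projection of a union of sign cells. A sign cell is a set obtained by prescribing the sign ($-$, $0$ or $+$) of each polynomial. Every semialgebraic problem with a semialgebraic partition has such a description. Put

$$
H=\frac n\sigma\big(10(s+2n)d\big)^N.
$$

**(P) Piecewise linear spectral problems.** Here $A=\partial f+M$, with $M$ linear and monotone. Thus $F$ and $G^*$ may be quadratic, with linear terms absorbed into $b_0$. The function $f$ is a sum over blocks of $z$, each of one of two types:

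- a symmetric matrix $Z$, contributing $\sum_j\varphi(\lambda_j(Z))$ in its eigenvalues;
- a rectangular matrix $Z$, contributing $\sum_j\varphi(s_j(Z))$ in its singular values, with $\varphi$ even.

Each block has its own proper polyhedral convex $\varphi:\mathbb R\to\mathbb R\cup\{\infty\}$. Blocks may be scalars or columns. This covers linear, quadratic and semidefinite programs, the $\ell_1$, group and nuclear norms, and total variation.

The strata record the position of each ordered eigenvalue or singular value relative to the kinks of $\varphi$, including the endpoints of its domain. Let $\Delta$ be the smallest gap between two breakpoints of any one map $\operatorname{prox}_\varphi$, with $\Delta=\infty$ if there is no such pair. Put

$$
H=2n(2+\|M\|)\Big(\frac1\Delta+\frac{1+\|M\|}{\sigma}\Big).
$$

**Theorem 3.** Assume (S) or (P), and set $\Theta=2+(2\Lambda+\sqrt{\Lambda/\nu})\,rH/\delta$. With probability at least $1-2\delta$, if there is a solution with $|z^*-z_0|\le r$, then $Tz_k$ lies in the stratum of $z^*$ for every

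$$
k>2\chi^{-1}Q^2\log_2\Theta\quad\text{(plain)},\qquad k>4Q\log_2(4Q\Theta)\quad\text{(restarted)}.
$$

Only $\log H$ enters, so the bounds are polynomial in both settings.

### Optimality

**Theorem 4.**

**(a)** For every polytope $K$, with $A=N_K$ its normal cone operator and $b_0=0$,
$$
\liminf_{t\to\infty}\ t\,\mathbb P(\kappa_K(b)>t)\ge 2w(K)/\sigma .
$$

**(b)** Let $R$ and $J^*$ both be the indicator of $[-1,1]^m$. Take $F=G^*=0$, $L=\eta\mathbf 1\mathbf 1^{\mathsf T}$, $b_0=z_0=0$, $\sigma\le1$ and $\tau_1=\tau_2=1/2$.

1. If $\eta=0$ and $\delta\le1/2$, then with probability at least $\delta$ both methods need at least $m/(2\sigma\delta)$ steps to come within distance $1/2$ of $z^*$.
2. There is an absolute constant $c>0$ such that, for all large $m$ and every transcendental $\eta\in[\sigma/(2m),\sigma/m]$, the plain method satisfies
$$
\lim_{k\to\infty}|z_k-z^*|^{1/k}=\sqrt{1-\eta^2/4}
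$$
with probability at least $c$.

In (b), Theorem 2 applies with $r=\sqrt{2m}$ and $Q=O(m/(\sigma\delta))$. So the restarted bound is sharp up to its logarithm. For fixed small $\delta$, the plain bound $Q^2\log(1/\varepsilon)$ is sharp up to a constant.

## 3. Proof of Theorem 1

It is natural to try to control the solution map $A^{-1}$ by its divergence. This fails, because a skew linear map has zero divergence and can have arbitrarily large norm. We instead use Minty's parametrization of the graph, which gives a firmly nonexpansive map. We show that one violation of the error bound, at any scale, forces a maximal function of that map's divergence to be large.

We need two published facts.

**Extension** [15]. A map $Y$ is firmly nonexpansive if $\langle Yx-Yx',x-x'\rangle\ge|Yx-Yx'|^2$. Such a map on a nonempty subset of $\mathbb R^n$ has a firmly nonexpansive extension to $\mathbb R^n$ with values in the closed convex hull of its range.

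**The Hopf–Dunford–Schwartz maximal inequality** [16, 17]. Let $\gamma$ be the standard Gaussian measure, and let

$$
P_tf(x)=\mathbb Ef\big(e^{-t}x+\sqrt{1-e^{-2t}}\,g\big)
$$

be the Ornstein–Uhlenbeck semigroup. It consists of positive contractions of $L^1(\gamma)$ and $L^\infty(\gamma)$. Hence, for bounded $f\ge0$,

$$
\gamma\{f^*>\lambda\}\le\frac1\lambda\int f\,d\gamma,\qquad f^*(x):=\sup_{t>0}\frac1t\int_0^tP_{t'}f(x)\,dt'. \tag{2}
$$

The idea of using this inequality in place of a covering lemma in high dimension is due to Stein and Strömberg [17].

### Step 1: normalization

We may assume $K$ meets $\operatorname{dom}A$. Translating $K$ and the argument of $A$, assume also that $0\in K$. Let $C$ be the closed convex hull of $K/(\sigma t)$, and put $\omega=w(C)=w(K)/(\sigma t)$. We may assume $\omega<1/200$.

The set

$$
\Gamma=\Big\{\Big(\frac{u-b_0}{\sigma},\frac z{\sigma t}\Big):z\in K,\ u\in Az\Big\}
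$$

is monotone. Call $y\in\mathbb R^n$ *bad* if there are $(y,p),(y',p')\in\Gamma$ with $|y'-y|<|p'-p|$. The event $\kappa_K(b)>t$ is the event that $g$ is bad.

Define the seminorm $D(x)=\max_{p,p'\in C}\langle p-p',x\rangle$. Then $\mathbb ED(g)=2\omega$. For $p,p'\in C$ we have $\mathbb ED(g)\ge\sqrt{2/\pi}\,|p-p'|$, so

$$
\operatorname{diam}C\le\sqrt{2\pi}\,\omega<1/70. \tag{3}
$$

By monotonicity, $Y(y+p)=p$ for $(y,p)\in\Gamma$ defines a firmly nonexpansive map. Extend it to $Y:\mathbb R^n\to C$. Since $Y$ is monotone and Lipschitz, $f=\operatorname{div}Y$ is bounded and nonnegative almost everywhere. Gaussian integration by parts gives

$$
\int f\,d\gamma=\mathbb E\langle Y(g),g\rangle\le\omega. \tag{4}
$$

### Step 2: one large increment forces a large maximal function

Consider the Borel set

$$
E=\big\{x:\ D(x)\le\tfrac1{45},\ \text{ and }|h|<2|Y(x+h)-Y(x)|\text{ for some }h\big\}.
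$$

We claim that $f^*>1/60$ on $E$.

Fix $x\in E$ and a corresponding $h$. Put $U(\xi)=Y(x+\xi)-Y(x)$, $a=U(h)$ and $\rho=|a|>0$. Firm nonexpansiveness gives $\langle U(\xi)-a,\xi-h\rangle\ge|U(\xi)-a|^2$. Therefore

$$
\langle U(\xi),\xi\rangle\ge\langle a,\xi\rangle+\langle U(\xi)-a,h\rangle+|U(\xi)-a|^2\ge\langle a,\xi\rangle-\tfrac14|h|^2.
$$

Also $\langle U(\xi),\xi\rangle\ge0$ and $|h|<2\rho$. Hence

$$
\langle U(\xi),\xi\rangle\ge\big(\langle a,\xi\rangle-\rho^2\big)_+\qquad\text{for all }\xi. \tag{5}
$$

The right side depends on only one coordinate of $\xi$. This is why no factor of $n$ is lost.

For a time $t'>0$, put $s=\sqrt{1-e^{-2t'}}$ and $\theta=1-e^{-t'}\le s^2$. Let $\xi=sg-\theta x$, so that $x+\xi=e^{-t'}x+sg$. Both $U(\xi)$ and $a$ lie in $C-C$, so their inner products with $x$ are at most $D(x)$ in absolute value. Integration by parts and (5) give

$$
\begin{aligned}
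s^2P_{t'}f(x)&=\mathbb E\langle U(\xi),sg\rangle\\
&=\mathbb E\langle U(\xi),\xi\rangle+\theta\,\mathbb E\langle U(\xi),x\rangle\\
&\ge\mathbb E\big(s\langle a,g\rangle-\rho^2\big)_+-2\theta D(x)\\
&\ge\frac{s\rho}{\sqrt{2\pi}}-\frac{\rho^2}2-\frac{2s^2}{45}.
\end{aligned}
$$

The last line integrates $s\langle a,g\rangle-\rho^2$ over the half-space $\langle a,g\rangle>0$.

The concave function $\alpha/\sqrt{2\pi}-\alpha^2/2$ exceeds $1/15$ at $\alpha=1/4$ and $\alpha=1/2$, and hence between them. Taking $\alpha=\rho/s$, we obtain

$$
P_{t'}f(x)>\tfrac1{15}-\tfrac2{45}=\tfrac1{45}\qquad\text{whenever }2\rho\le s\le4\rho.
$$

By (3), $4\rho<1$. Let $t_1,t_2$ be the times at which $s=2\rho$ and $s=4\rho$. The time $-\frac12\log(1-s^2)$ is a convex function of $s^2$ vanishing at $0$, so $t_1\le t_2/4$. Averaging over $[0,t_2]$ gives $f^*(x)>\frac34\cdot\frac1{45}=\frac1{60}$, as claimed.

By (2) and (4),

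$$
\gamma(E)\le60\,\omega. \tag{6}
$$

### Step 3: return to the original variable

Let $y$ be bad, with witnesses $(y,p),(y',p')$, and suppose $D(y)\le1/50$. Put $x=y+p$ and $h=(y'+p')-x$. Then

$$
|h|<2|p'-p|=2|Y(x+h)-Y(x)|.
$$

Since $0\in C$, (3) gives $D(x)\le1/50+(\operatorname{diam}C)^2<1/45$. Thus $x\in E$, and $y=x-Y(x)\in(I-Y)(E)$.

The map $I-Y$ is 1-Lipschitz. For $x\in E$, the Gaussian density $\phi$ satisfies

$$
\phi(x-Y(x))=\phi(x)\,e^{\langle x,Y(x)\rangle-|Y(x)|^2/2}\le e^{1/45}\phi(x).
$$

The area formula and (6) now give $\gamma((I-Y)(E))\le60e^{1/45}\omega\le62\omega$. By Markov's inequality, $\gamma\{D>1/50\}\le100\omega$. So the bad set has measure at most $162\omega$. ∎

## 4. Proof of Theorem 2 and further consequences

The passage from an error bound to a linear rate is standard (see [4, 6, 14]). We include it to obtain global constants.

**Proof of Theorem 2.** With $z^+=Tz$, the iteration reads

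$$
b+V(z-z^+)-Bz\in A_0z^+. \tag{7}
$$

The map $B$ is $\beta$-cocoercive by the Baillon–Haddad theorem. For $\zeta=z-z'$ and $e=Bz-Bz'$, this gives

$$
\|\zeta-V^{-1}e\|_V^2\le\|\zeta\|_V^2-(2\beta-1/\nu)|e|^2.
$$

So $I-V^{-1}B$ is nonexpansive in the $V$-norm. The map $T$ is this map followed by the resolvent of $V^{-1}(A_0-b)$, so it is nonexpansive too.

By (7), $b+V[(I-V^{-1}B)z-(I-V^{-1}B)z^+]\in Az^+$. Hence

$$
\operatorname{dist}(b,Az^+)\le\sqrt\Lambda\,\operatorname{res}(z). \tag{8}
$$

For a solution $z^*$, monotonicity of $A_0$ and cocoercivity of $B$ give

$$
\begin{aligned}
\langle V(z-z^+),z^+-z^*\rangle&\ge\langle Bz-Bz^*,z^+-z^*\rangle\\
&\ge\beta|Bz-Bz^*|^2-|Bz-Bz^*|\,|z^+-z|\ \ge\ -\frac{|z^+-z|^2}{4\beta}.
\end{aligned}
$$

Expanding the left side yields

$$
\|z^+-z^*\|_V^2\le\|z-z^*\|_V^2-\chi\operatorname{res}(z)^2. \tag{9}
$$

Apply Theorem 1 to the deterministic set

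$$
K=\{z\in\operatorname{dom}A:\|z-z_0\|_V\le2r\sqrt\Lambda\}.
$$

Its width is at most $W$. So, with probability at least $1-\delta$, we have $\Lambda\kappa_K(b)\le Q-1$ and there is at most one solution.

Suppose $|z^*-z_0|\le r$. By (9) and convexity, both methods remain in the ball $\|z-z^*\|_V\le\|z_0-z^*\|_V$. For $z$ in this ball, $z^*$ and $z^+$ belong to $K$. The error bound and (8) give

$$
\|z^+-z^*\|_V\le(Q-1)\operatorname{res}(z),\qquad\|z-z^*\|_V\le Q\operatorname{res}(z). \tag{10}
$$

The first inequality and (9) prove the plain bound.

For Halpern's iteration of a nonexpansive map, Lieder [18] proved $\operatorname{res}(y_j)\le2\|y_0-z^*\|_V/(j+1)$. By (10), each epoch therefore has at most $4Q$ steps. After $i$ epochs, the starting point $y_0$ of the next epoch satisfies

$$
\|y_0-z^*\|_V\le Q2^{-i}\operatorname{res}(z_0)\le2Q2^{-i}\|z_0-z^*\|_V.
$$

No later iterate is farther from $z^*$. After $k$ steps we have $i\ge k/(4Q)-1$, which proves the restarted bound. ∎

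**Corollary 5 (Douglas–Rachford).** Let $A_1,A_2$ be maximal monotone on $\mathbb R^m$. Apply Douglas–Rachford splitting with unit step, from $y_0=0$, to $b_1\in A_1x+A_2(x+b_2)$. Put $\kappa=600r\sqrt{2m}/(\sigma\delta)$. With probability at least $1-\delta$, if there is a primal–dual solution $(x^*,v^*)$ of norm at most $r$, then

$$
|y_k-y^*|^2\le\big(1+1/(4\kappa^2)\big)^{-k}|y^*|^2,\qquad y^*=x^*-v^*.
$$

*Proof.* Primal–dual solutions solve $b\in A(x,v)$ for the monotone operator $A(x,v)=(A_1x+v,\ A_2^{-1}v-x)$. Let $\mathcal J_1,\mathcal J_2$ be the resolvents of $A_1-b_1$ and $A_2(\cdot+b_2)$. One step is

$$
x=\mathcal J_1y,\qquad v=(I-\mathcal J_2)(2x-y),\qquad y^+=x-v.
$$

It satisfies $b+(y-y^+,\ y^+-y)\in A(x,v)$. Firm nonexpansiveness of the step gives $|y^+-y^*|^2\le|y-y^*|^2-|y^+-y|^2$.

Both $x$ and $v$ are 1-Lipschitz functions of $y$, and $|y-y^*|\le\sqrt2\,r$ along the iteration. So $(x,v)$ stays in the ball of radius $3r$. Theorem 1 on this ball gives $|y^+-y^*|\le2\kappa|y^+-y|$, and the rate follows. ∎

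**Corollary 6 (games with payoff noise).** Let $\mathcal X\subset\{\langle a,x\rangle=1\}$ and $\mathcal Y\subset\{\langle a',v\rangle=1\}$ be nonempty, compact and convex, and put $\alpha=\max(|a|,|a'|)$. Consider $\min_{x\in\mathcal X}\max_{v\in\mathcal Y}\langle Lx,v\rangle$, where $L=L_0+\sigma\Xi$ and $\Xi$ has independent standard Gaussian entries. With probability at least $1-\delta$, the bounds of Theorem 2 hold with

$$
Q=1+\frac{200\,\Lambda\alpha\,(w(\mathcal X)+w(\mathcal Y))}{\sigma\delta}.
$$

*Proof.* Let $\Pi,\Pi'$ be the projections onto $a^\perp,a'^\perp$. The normal cones absorb multiples of $a$ and $a'$. So the operator of the game equals $A'-b$, where $A'$ is the operator of the game with matrix $L_0+\sigma\Pi'\Xi\Pi$, and

$$
b=\sigma\big(-\Pi\Xi^{\mathsf T}a'/|a'|^2,\ \Pi'\Xi a/|a|^2\big).
$$

The matrix $\Pi'\Xi\Pi$ and the two components of $b$ are independent. We may add independent Gaussian multiples of $a$ and $a'$ to these components without changing the operator. Then $b$ has covariance at least $(\sigma/\alpha)^2I$, so it is distributed as $b'+(\sigma/\alpha)g$ with independent summands.

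Condition on $b'$ and $A'$, and apply Theorem 1 with $K=\mathcal X\times\mathcal Y$. The rest of the proof of Theorem 2 is deterministic. ∎

This is the perturbation model of [9]. The corollary covers matrix games, extensive-form games in sequence form, and games over density matrices.

## 5. Proof of Theorem 3

Call $b$ *$\varepsilon$-unstable* if there are $z^*,z$ in different strata with

$$
b\in Az^*,\qquad\operatorname{dist}(b,Az)<\varepsilon,\qquad|z-z^*|<\varepsilon.
$$

We prove that in both settings

$$
\mathbb P(b\text{ is }\varepsilon\text{-unstable})\le H\varepsilon. \tag{11}
$$

This suffices. Indeed, take $\varepsilon=\delta/H$. By (8) and (9),

$$
\operatorname{dist}(b,A(Tz_k))\le2\sqrt\Lambda\,\|z_k-z^*\|_V,\qquad|Tz_k-z^*|\le\nu^{-1/2}\|z_k-z^*\|_V.
$$

Both quantities are below $\varepsilon$ once $\|z_k-z^*\|_V\le\sqrt\Lambda\,r/\Theta$. Theorem 2 gives this for the stated $k$, using $\log_2(1+t)\ge t$ on $[0,1]$.

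### Setting (S)

By Basu, Pollack and Roy [19], the sign cells of $s'$ polynomials of degree at most $d$ in $N$ variables have, in total, at most

$$
\sum_{j\le N}\binom{s'}j4^jd(2d-1)^{N-1}\le(10s'd)^N
$$

connected components. Put $\mathcal N=(10(s+2n)d)^N$.

For a sign cell $\Gamma$, let $U_\Gamma^0$ be its projection to the variable $u$, and let

$$
U^j_\Gamma=U^0_\Gamma+\big((-\varepsilon,\varepsilon)^j\times\{0\}^{n-j}\big).
$$

Suppose $b$ is $\varepsilon$-unstable and its solution is unique. Then $b\in U_\Gamma^n$ for a cell $\Gamma$ belonging to a stratum other than that of $z^*$. By uniqueness, $b\notin U^0_\Gamma$. So $b\in U^j_\Gamma\setminus U^{j-1}_\Gamma$ for some $j$.

Fix $j$ and a line $\{u:u_i=y_i\text{ for }i\ne j\}$. Its intersection with $U_\Gamma^{j-1}$ is the image, under the coordinate $u_j$, of

$$
\Gamma\cap\{|u_i-y_i|<\varepsilon\text{ for }i<j,\quad u_i=y_i\text{ for }i>j\}.
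$$

These sets are sign cells of one family of at most $s+2n$ polynomials. Over all $\Gamma$, their images therefore consist of at most $\mathcal N$ intervals. Passing to $U^j_\Gamma$ adds length at most $2\varepsilon$ to each interval.

The density of the $j$th coordinate of $b$ is at most $1/(\sigma\sqrt{2\pi})$. Fubini's theorem and a sum over $j$ bound the probability by $n\mathcal N\varepsilon/\sigma$. This is (11).

### Setting (P)

For each block, put $p=\operatorname{prox}_\varphi$ and $q=\mathrm{id}-p$. These are continuous, nondecreasing and piecewise affine, with a common finite set $\mathcal B$ of breakpoints. On a rectangular block they are odd, so $\mathcal B$ is symmetric and $0\notin\mathcal B$.

Write $h[y]$ for the result of applying a scalar function $h$ (one for each block) to the eigenvalues or singular values of $y$. The standard formula for spectral proximal maps [20, Ch. 7] is $\operatorname{prox}_f(y)=p[y]$. Define

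$$
\Phi(y)=q[y]+Mp[y].
$$

This map is $\mu$-Lipschitz, where $\mu=1+\|M\|$. We have $u\in Az$ exactly when $z=p[y]$ and $u=\Phi(y)$ for some $y$, and then $y=z+u-Mz$.

Let $\operatorname{mar}(y)$ be the smallest distance from an eigenvalue or singular value of $y$ to the set $\mathcal B$ of its block. The set $\Omega=\{\operatorname{mar}>0\}$ is open and has full measure.

**Lemma 7.** For every $\epsilon>0$,

$$
\mathbb P\big(b=\Phi(y)\text{ for some }y\text{ with }\operatorname{mar}(y)\le\epsilon\big)\le2n\epsilon\,(1/\Delta+\mu/\sigma).
$$

For a semidefinite program this is quantitative strict complementarity. The probability that an optimal matrix $X^*$ and an optimal dual slack $S^*$ satisfy $X^*S^*=0$ and $\lambda_{\min}(X^*+S^*)\le\epsilon$ is at most $2n(1+\|L\|)\epsilon/\sigma$.

*Proof.* Assume the bound is below $1$, and put $\eta=2\epsilon/\Delta<1$. We push all spectral values away from $\mathcal B$ and show that little probability is lost. The area formula has also been applied to random tilts, for a statistical purpose, in [21].

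*The pushing map.* Define $\psi$ on $\mathbb R\setminus\mathcal B$ as follows.

- It maps each bounded component $(a,a')$ increasingly and affinely onto $(a+\epsilon,a'-\epsilon)$.
- It translates each half-line into itself by $\epsilon$.
- It is the identity if $\mathcal B$ is empty.

On rectangular blocks $\psi$ is odd. The map $\Psi(y)=\psi[y]$ is injective on $\Omega$ and satisfies

$$
\operatorname{mar}(\Psi(y))>\epsilon,\qquad|\Psi(y)-y|\le\epsilon\sqrt n.
$$

The slopes of $\psi$ are at least $1-\eta$, it preserves each component, and its jumps are upward. Therefore

$$
p\circ\psi-(1-\eta)p\quad\text{and}\quad q\circ\psi-(1-\eta)q\quad\text{are nondecreasing on }\mathbb R\setminus\mathcal B. \tag{12}
$$

*Comparison of Jacobians.* Let $h$ be affine on each component of $\mathbb R\setminus\mathcal B$. Then $h[\cdot]$ is smooth on $\Omega$. On a symmetric block, the Daleckii–Krein formula [22, Ch. V] says that its derivative is entrywise multiplication, in an eigenbasis of $y$, by the divided differences of $h$.

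Thus, at a fixed $y$, the derivatives for different $h$ are self-adjoint and commute. They are positive semidefinite when $h$ is nondecreasing. The same holds for odd $h$ on rectangular blocks, by restriction to the invariant subspace of matrices $\left(\begin{smallmatrix}0&Z\\Z^{\mathsf T}&0\end{smallmatrix}\right)$.

Choose an orthonormal basis that diagonalizes the derivatives associated with $p$, $q$, $p\circ\psi$ and $q\circ\psi$. Let $p_i,q_i\ge0$ be the diagonal entries of the first two. Expanding by columns,

$$
\det D\Phi(y)=\sum_{I\subset\{1,\dots,n\}}\det(M_{II})\prod_{i\in I}p_i\prod_{i\notin I}q_i.
$$

All principal minors of a monotone matrix are nonnegative. The same expansion holds for $\Phi\circ\Psi$, and by (12) each factor is at least $1-\eta$ times the corresponding factor above. Hence

$$
\det D(\Phi\circ\Psi)\ge(1-\eta)^n\det D\Phi\ge0\qquad\text{on }\Omega. \tag{13}
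$$

*Change of variables.* Let $\pi$ be the density of $b$. We have $|\Phi(\Psi(y))-\Phi(y)|\le\mu\epsilon\sqrt n$. Therefore $\pi(\Phi(\Psi(y)))\ge(\pi e^{-\vartheta})(\Phi(y))$, where

$$
\vartheta(u)=\frac{\mu\epsilon\sqrt n\,|u-b_0|}{\sigma^2}+\frac{n\mu^2\epsilon^2}{2\sigma^2}.
$$

Since $\mu\epsilon/\sigma<1$, we have $\mathbb E\vartheta(b)\le2n\mu\epsilon/\sigma$.

By almost sure uniqueness, almost every point has at most one preimage under $\Phi$, and hence under $\Phi\circ\Psi$. Two applications of the area formula, together with (13), give

$$
\begin{aligned}
\mathbb P\big(b\in\Phi(\Psi(\Omega))\big)&=\int_\Omega\pi(\Phi(\Psi(y)))\det D(\Phi\circ\Psi)(y)\,dy\\
&\ge(1-\eta)^n\,\mathbb E\big[e^{-\vartheta(b)}\mathbf 1_{b\in\operatorname{ran}\Phi}\big]\\
&\ge\mathbb P(b\in\operatorname{ran}\Phi)-n\eta-\mathbb E\vartheta(b).
\end{aligned}
$$

Almost every $b\in\Phi(\Psi(\Omega))$ has a unique preimage under $\Phi$, and that preimage has margin greater than $\epsilon$. The lemma follows. ∎

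To prove (11), take $\epsilon=(2+\|M\|)\varepsilon$. Suppose $b\in Az^*$, $u\in Az$, $|u-b|<\varepsilon$ and $|z-z^*|<\varepsilon$. The corresponding parameters satisfy $|y-y^*|<\epsilon$.

If $\operatorname{mar}(y^*)>\epsilon$, Weyl's inequalities put corresponding spectral values of $y$ and $y^*$ in the same component of $\mathbb R\setminus\mathcal B$. The function $p$ maps each component either to one kink of $\varphi$ or to an interval free of kinks. So $z$ and $z^*$ lie in the same stratum. Lemma 7 now gives (11), completing the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

**(a)** For each edge $e=[p,p']$ of $K$, choose a compact subset $C_e$ of the relative interior of its normal cone. For large $t$, every point

$$
b=u+s(p-p'),\qquad u\in C_e,\quad0<|s|<1/t,
$$

lies in $N_K(p)$ or in $N_K(p')$, while $u$ lies in both. So $\kappa_K(b)>t$ on this slab.

The slabs have thickness $2|e|/t$ and are disjoint for large $t$. Let $t\to\infty$, and then let the sets $C_e$ exhaust the relative interiors. We obtain

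$$
\liminf_{t\to\infty}t\,\mathbb P(\kappa_K(b)>t)\ge\frac2{\sigma\sqrt{2\pi}}\sum_e|e|\,\gamma_e,
$$

where $\gamma_e$ is the external angle at $e$. The sum is the first intrinsic volume of $K$, which equals $\sqrt{2\pi}\,w(K)$ by the mean width formula [23].

**(b1)** Put $a=2\sigma\delta/m\le\sigma$. Each of the $2m$ coordinates of $b$ lies in $[-a,a]$ with probability at least $0.48\,a/\sigma$. So some coordinate does with probability at least $1-e^{-1.92\delta}\ge\delta$.

That coordinate of $z^*$ is almost surely $\pm1$. An application of $T$ increases its absolute value by at most $a/2$, and convex combinations do not increase the largest absolute value reached so far. Hence at least $1/a$ steps are needed.

**(b2)** For a vector $y\in\mathbb R^m$ with distinct entries, let $y_{[a]}$ be the entry for which the number of larger entries minus the number of smaller entries equals $a$. For $a,a'\equiv m-1\pmod 2$ with $|a|,|a'|\le\sqrt m$, consider the event

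$$
E_{a,a'}=\big\{\,|(b_1)_{[a]}/\eta-a'|<1,\quad|(b_2)_{[a']}/\eta+a|<1\,\big\}.
$$

Let $i$ and $j$ be the indices of these two entries. On this event, direct substitution shows that the following is a solution:

$$
\begin{aligned}
x^*_i&=-b_{2,j}/\eta-a,& x^*_l&=\operatorname{sign}(b_{1,l}-b_{1,i})\quad(l\ne i),\\
v^*_j&=b_{1,i}/\eta-a',& v^*_l&=\operatorname{sign}(b_{2,l}-b_{2,j})\quad(l\ne j).
\end{aligned}
$$

The solution determines $(a,a')$, so these events are almost surely disjoint.

The density of $(b_1)_{[a]}/\sigma$ at $t$ is

$$
m\,\phi(t)\,\mathbb P\Big(\operatorname{Bin}\big(m-1,\mathbb P(g_1\le t)\big)=\tfrac{m-1-a}2\Big).
$$

By Stirling's formula, this is at least $c_1\sqrt m$ for $|t|\le2/\sqrt m$ and large $m$, with $c_1>0$ absolute. The same holds for $b_2$. Each of the two independent conditions in $E_{a,a'}$ specifies an interval of length at least $1/m$ in that range. So $\mathbb P(E_{a,a'})\ge c_1^2/m$. There are at least $(\sqrt m-1)^2$ pairs, so the union has probability bounded below by an absolute constant.

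On $E_{a,a'}$, every coordinate other than $x_i$ and $v_j$ has a nonzero multiplier. Since $z_k\to z^*$, these coordinates are eventually constant, and the projections of $x_i$ and $v_j$ are eventually inactive. From then on, each step multiplies the error by

$$
\begin{pmatrix}1&-\eta/2\\\eta/2&1-\eta^2/2\end{pmatrix}.
$$

Its eigenvalues are non-real and have modulus $\sqrt{1-\eta^2/4}$.

It remains to exclude exact termination. For fixed $k$, the iterate $z_k$ is piecewise affine in $b$, with Jacobian entries in $\mathbb Q[\eta]$. On the other hand, $\partial v^*_j/\partial b_{1,i}=1/\eta$, which is not in $\mathbb Q[\eta]$ because $\eta$ is transcendental. So almost surely on $E_{a,a'}$ we have $z_k\ne z^*$ for all $k$. This proves the stated limit. ∎

## 7. Scope

As usual in smoothed analysis, the results concern the perturbed instance. On unbounded domains they depend on a bound $r$ for the distance to the solution.

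In general both $b_1$ and $b_2$ must be perturbed. For example, with $R(x)=x^4$, $F=0$, $L=0$ and $b_1=0$, the plain method converges sublinearly from $x_0\neq0$ whatever $b_2$ is.

The bounds hold with high probability and cannot hold in expectation, since Theorem 4(b1) gives an infinite expected running time. We have not determined whether the factor $\delta^{-2}$ for the plain method is optimal.
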